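\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{openproblem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the Steklov product inequality]{A short proof of the sharp fixed-volume product inequality for Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Zhang, Tang, and Li: the first $N$ nonzero Steklov eigenvalues of a bounded Lipschitz domain $\Omega\subset\mathbb R^N$, $N\ge2$, satisfy
$$
\prod_{j=1}^N\sigma_j(\Omega)\le\frac{\omega_N}{|\Omega|},
$$
where $\omega_N$ is the volume of the unit ball, and only balls give equality. The geometric part of their argument is reduced, by completing a square, to the fact that a centered ball minimizes $\int|x|\,dx$ among sets of given volume.
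\end{abstract}

\maketitle

\section{Introduction}

Fix \(N\ge2\), and let \(\Omega\subset\mathbb R^N\) be a bounded Lipschitz domain; domains are understood to be open and connected. Write \(\nu\) for the outer unit normal and \(dS\) for the surface measure on \(\partial\Omega\). The Steklov eigenvalues of \(\Omega\) are the numbers \(\sigma\) for which
\[
\begin{cases}
\Delta u=0 & \text{in }\Omega,\\
\partial_\nu u=\sigma u & \text{on }\partial\Omega
\end{cases}
\]
has a nonzero weak solution. Counted with multiplicity, they form a sequence
\[
0=\sigma_0(\Omega)<\sigma_1(\Omega)\le\sigma_2(\Omega)\le\cdots\nearrow\infty.
\]

Let \(B_r\) be the open ball of radius \(r\) about the origin, and let \(\omega_N=|B_1|\). We reserve the letter \(R\) for the radius
\[
R:=\bigl(|\Omega|/\omega_N\bigr)^{1/N},
\]
so that \(|B_R|=|\Omega|\). On \(B_r\) the first \(N\) nonzero eigenvalues all equal \(1/r\), and therefore
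\begin{equation}\label{eq:ball}
\prod_{j=1}^N\sigma_j(B_r)=\frac{\omega_N}{|B_r|}.
\end{equation}

Isoperimetric bounds for these eigenvalues go back to Weinstock \cite{Weinstock1954} and to Hersch, Payne, and Schiffer \cite{HerschPayneSchiffer1974}, who worked in the plane; the subject is surveyed in \cite{GirouardPolterovich2017}. In every dimension, Brock \cite{Brock2001} showed that the ball maximizes the harmonic mean of \(\sigma_1,\ldots,\sigma_N\) at fixed volume. His proof rests on the weighted isoperimetric inequality
\begin{equation}\label{eq:isotropic}
\int_{\partial\Omega}|x|^2\,dS\ge NR|\Omega|
\end{equation}
of Betta, Brock, Mercaldo, and Posteraro \cite{BBMP1999}. Brasco, De Philippis, and Ruffini \cite{BrascoDePhilippisRuffini2012} obtained a quantitative form of \eqref{eq:isotropic} by a calibration argument.

The corresponding statement for the geometric mean is stronger. Henrot, Philippin, and Safoui \cite{HenrotPhilippinSafoui2008} established it for convex domains; for nonconvex planar domains, see \cite[Section~5]{HenrotPhilippinSafoui2008} and \cite[Remark~4.3]{BrascoDePhilippisRuffini2012}. The general question appears as Open problem~26 in \cite{Henrot2006}.

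\begin{openproblem}[Henrot]
With no convexity assumption, is \(\sigma_1\cdots\sigma_N\) largest for the ball among domains in \(\mathbb R^N\) of a given volume?
\end{openproblem}

Zhang, Tang, and Li recently showed that the answer is yes. Our aim is to give a simpler proof of their theorem, including its equality case.

\begin{theorem}[{\cite[Theorem~1.1]{ZhangTangLi2026}}]\label{thm:main}
Every bounded Lipschitz domain \(\Omega\subset\mathbb R^N\), \(N\ge2\), satisfies
\begin{equation}\label{eq:main}
\prod_{j=1}^N\sigma_j(\Omega)\le\frac{\omega_N}{|\Omega|}.
\end{equation}
The two sides are equal for balls, and they can be equal only when \(\Omega\) differs from a ball by a Lebesgue null set.
\end{theorem}

The proof in \cite{ZhangTangLi2026}, which is the only earlier one we know, depends on an anisotropic version of \eqref{eq:isotropic}. It is obtained there by applying the divergence theorem to \(F(x)=|Cx|\,Cx\), with \(C\) positive definite. We take both the inequality and the vector field from that paper. The difficulty is to bound \(\int_\Omega\dv F\,dx\) from below. Zhang, Tang, and Li prove a bathtub principle for general homogeneous weights, and then estimate the volume of a sublevel set of \(\dv F\) using polar coordinates, a Gaussian integral, and Jensen's inequality on the sphere.

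The new ingredient here is the pointwise bound
\[
\dv F(x)\ge(\tr C-1)\,|Cx|+2\,|C^{3/2}x|,
\]
which is just \(q^2/p\ge2q-p\). If \(\det C=1\), each of the two norms on the right becomes \(|y|\) after its own volume-preserving change of variables, and each integral is then compared directly with that over a ball. No sublevel set or spherical integral has to be estimated. We also use the eigenvalues themselves as the weights in the anisotropic inequality. This removes the boundary moment matrix and its Ritz values from the argument.

The remaining devices are classical. Linear trial functions were used in \cite{Weinstock1954,Brock2001}, and rotating them to be orthogonal to the lower eigenfunctions is a standard step; see, for example, \cite{XiaWang2023}. Volume-preserving diagonal maps were applied to interior moments of inertia in \cite[Section~2]{HenrotPhilippinSafoui2008}.

Section~\ref{sec:moment} contains the anisotropic inequality, and Section~\ref{sec:product} derives Theorem~\ref{thm:main} from it. No result of \cite{ZhangTangLi2026} is assumed.

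\section{A boundary moment estimate}\label{sec:moment}

We begin with the simplest instance of the bathtub principle \cite[Theorem~1.14]{LiebLoss2001}.

\begin{lemma}\label{lem:ball}
If \(T\) is a real \(N\times N\) matrix with \(\det T=1\), then
\[
\int_\Omega|Tx|\,dx\ge\frac{N}{N+1}\,R|\Omega|,
\]
and equality forces \(T\Omega=B_R\) up to a null set.
\end{lemma}

\begin{proof}
The set \(E=T\Omega\) has the same volume as \(B_R\). Substituting \(y=Tx\), we get
\begin{align*}
\int_\Omega|Tx|\,dx-\int_{B_R}|y|\,dy
&=\int_{\mathbb R^N}(\mathbf 1_E-\mathbf 1_{B_R})\,(|y|-R)\,dy\\
&=\int_{E\triangle B_R}\bigl||y|-R\bigr|\,dy.
\end{align*}
The last integral is nonnegative, and it vanishes only if \(|E\triangle B_R|=0\). Finally, \(\int_{B_R}|y|\,dy=\frac{N}{N+1}\omega_NR^{N+1}=\frac{N}{N+1}R|\Omega|\).
\end{proof}

The next inequality is \cite[Lemma~2.3]{ZhangTangLi2026}, written in principal axes.

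\begin{theorem}\label{thm:moment}
For all \(a_1,\ldots,a_N>0\),
\begin{equation}\label{eq:moment}
\int_{\partial\Omega}\sum_{j=1}^Na_jx_j^2\,dS\ge N(a_1\cdots a_N)^{1/N}R|\Omega|,
\end{equation}
and equality forces \(\Omega=B_R\) up to a null set.
\end{theorem}

\begin{proof}
By homogeneity we may assume \(a_1\cdots a_N=1\). Put
\[
C=\diag(\sqrt{a_1},\ldots,\sqrt{a_N}),\qquad F(x)=|Cx|\,Cx,
\]
so that \(|F(x)|=\sum_ja_jx_j^2\) and \(\det C=1\). By the arithmetic-geometric mean inequality, \(\tr C\ge N\), with equality only if \(C\) is the identity.

The field \(F\) is smooth away from the origin and positively homogeneous of degree two, hence of class \(C^1\) on \(\mathbb R^N\). For \(x\ne0\) we have \(\nabla|Cx|=C^2x/|Cx|\). Since \(q^2/p\ge2q-p\) for \(p>0\), it follows that
\[
\dv F=(\tr C)\,|Cx|+\frac{|C^{3/2}x|^2}{|Cx|}
\ge(\tr C-1)\,|Cx|+2\,|C^{3/2}x|.
\]
Now use \(|F|\ge F\cdot\nu\), the divergence theorem, and Lemma~\ref{lem:ball} with \(T=C\) and with \(T=C^{3/2}\):
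\begin{equation}\label{eq:chain}
\begin{aligned}
\int_{\partial\Omega}|F|\,dS
\ge\int_\Omega\dv F\,dx
&\ge(\tr C-1)\int_\Omega|Cx|\,dx+2\int_\Omega|C^{3/2}x|\,dx\\
&\ge(\tr C+1)\,\frac{N}{N+1}\,R|\Omega|\\
&\ge NR|\Omega|.
\end{aligned}
\end{equation}
This is \eqref{eq:moment}. If equality holds, the last step shows that \(\tr C=N\), so \(C\) is the identity. The step before it is then an equality in Lemma~\ref{lem:ball} with \(T\) the identity, whence \(\Omega=B_R\) up to a null set.
\end{proof}

\section{Proof of the product inequality}\label{sec:product}

Write \(\sigma_j=\sigma_j(\Omega)\), and let \(u_0,u_1,\ldots\) be corresponding real eigenfunctions, orthonormal in \(L^2(\partial\Omega)\), with \(u_0\) constant. The only spectral fact we need is Rayleigh's principle (see, for example, \cite[Section~7.1]{LMP23}): if \(j\ge1\) and \(v\in H^1(\Omega)\) is orthogonal to \(u_0,\ldots,u_{j-1}\) in \(L^2(\partial\Omega)\), then
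\begin{equation}\label{eq:rayleigh}
\sigma_j\int_{\partial\Omega}v^2\,dS\le\int_\Omega|\nabla v|^2\,dx.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Place the origin so that \(\int_{\partial\Omega}x\,dS=0\), and set
\[
b_k=\int_{\partial\Omega}u_k(x)\,x\,dS\in\mathbb R^N.
\]
Thus \(b_0=0\). For \(j=N,N-1,\ldots,1\) in turn, choose a unit vector \(e_j\) orthogonal to the \(N-1\) vectors
\[
b_1,\ldots,b_{j-1},\,e_{j+1},\ldots,e_N.
\]
Then \(e_1,\ldots,e_N\) is an orthonormal basis, and we work in the coordinates \(x_j=e_j\cdot x\). For \(0\le k<j\) we have \(\int_{\partial\Omega}x_ju_k\,dS=e_j\cdot b_k=0\), so \eqref{eq:rayleigh} gives
\[
\sigma_j\int_{\partial\Omega}x_j^2\,dS\le|\Omega|,\qquad j=1,\ldots,N.
\]
Summing over \(j\) and applying Theorem~\ref{thm:moment} with \(a_j=\sigma_j\), we find
\begin{equation}\label{eq:final}
N|\Omega|\ge\int_{\partial\Omega}\sum_{j=1}^N\sigma_jx_j^2\,dS
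\ge N(\sigma_1\cdots\sigma_N)^{1/N}R|\Omega|.
\end{equation}
Hence \(\sigma_1\cdots\sigma_N\le R^{-N}=\omega_N/|\Omega|\), which is \eqref{eq:main}.

When \eqref{eq:main} is an equality, so are both inequalities in \eqref{eq:final}, and Theorem~\ref{thm:moment} shows that \(\Omega\) is a ball up to a null set. By \eqref{eq:ball}, every ball gives equality.
\end{proof}

We close with two by-products, neither of which is needed above.

\begin{remark}
Let \(G=(\sigma_1\cdots\sigma_N)^{1/N}\). The matrix used in \eqref{eq:final} is \(C=\diag(\sqrt{\sigma_j/G})\). Omitting the last step of \eqref{eq:chain} therefore yields
\[
GR\,\Bigl(1+\sum_{j=1}^N\sqrt{\sigma_j/G}\Bigr)\le N+1.
\]
The sum is at least \(N\), so this refines \eqref{eq:main}, strictly unless \(\sigma_1=\cdots=\sigma_N\).
\end{remark}

\begin{remark}
The determinant estimate of \cite[Theorem~2.4]{ZhangTangLi2026} also follows, by the same choice of weights as in that paper. Rotate the axes so that \(M_\Omega=\int_{\partial\Omega}xx^\top dS\) equals \(\diag(m_1,\ldots,m_N)\). Each \(m_j\) is positive, because \(\int_{\partial\Omega}x_j\nu_j\,dS=|\Omega|>0\). Theorem~\ref{thm:moment} with \(a_j=1/m_j\) gives
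\[
\det M_\Omega\ge(R|\Omega|)^N=\frac{|\Omega|^{N+1}}{\omega_N},
\]
with equality only if \(\Omega=B_R\) up to a null set.
\end{remark}

\section*{Acknowledgments and AI disclosure}

This note was written by an AI system. Theorem~\ref{thm:main}, inequality \eqref{eq:moment}, and the choice of the field \(F\) are due to Zhang, Tang, and Li.

\end{document}
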